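# The exact virtually cyclic dimension of elementary amenable groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every elementary amenable group we determine the minimal dimension of a classifying space with virtually cyclic stabilisers, and of a classifying space for proper actions. We make no assumption on torsion, cardinality or finite generation. For both families the geometric dimension equals the Bredon cohomological dimension.

## 1. Introduction

A *family* is a non-empty set of subgroups of a group $G$ closed under conjugation and under taking subgroups. For a family $\mathcal F$, let $\operatorname{gd}_{\mathcal F}G$ be the minimal dimension of a model for the classifying space $E_{\mathcal F}G$, and let $\operatorname{cd}_{\mathcal F}G$ be the Bredon cohomological dimension. We write $\mathrm{Fin}$ and $\mathrm{VC}$ for the families of finite and of virtually cyclic subgroups.

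### Previous results

Let $G$ be elementary amenable of finite Hirsch length $h$. Fluch and Nucinkis [FN] proved that $\operatorname{gd}_{\mathrm{VC}}G<\infty$ if the finite subgroups of $G$ have bounded order. Degrijse and Petrosyan removed the hypothesis on torsion [DP1]. They then obtained the best general result known to me [DP2, Theorem A]:
$$\operatorname{gd}_{\mathrm{VC}}G\le h+n+2\qquad\text{if }|G|=\aleph_n .$$
They gave examples attaining this bound, and showed that $\operatorname{gd}_{\mathrm{VC}}G\le \operatorname{gd}_{\mathrm{Fin}}G+1$ for countable $G$. Exact values were known for special classes, notably virtually polycyclic groups and countable locally virtually cyclic groups (Lück–Weiermann [LW]), and certain infinite cyclic extensions (Fluch [Fl]).

For proper actions, Flores and Nucinkis [FlN] showed that $h\le\operatorname{cd}_{\mathrm{Fin}}G\le h+1$ for countable $G$. The exact value is known for virtually torsion-free $G$ [K1, MN, KMN]. For locally finite groups of cardinality $\aleph_n$ there is a model of dimension $n+1$ [DKLT], and its optimality for all such groups was known to be consistent with ZFC [LW, Example 5.32].

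### New results

Let $G$ be elementary amenable with $h(G)<\infty$ and $|G|<\aleph_\omega$. Define
$$p(G)=\begin{cases}h(G)&\text{if $G$ is of type }\mathrm{FP}_\infty,\\ h(G)+n+1&\text{if $G$ is not of type $\mathrm{FP}_\infty$ and }|G|=\aleph_n.\end{cases}$$
Type $\mathrm{FP}_\infty$ is meant over $\mathbb Z$. For these groups it has a purely group-theoretic description, recalled in (F2) below.

A *direction* of $G$ is a commensurability class $c$ of infinite cyclic subgroups. The group $G$ acts on its directions by conjugation. The stabiliser $N_c$ of $c$ is the commensurator of any representative of $c$.

**Theorem A.** $\operatorname{cd}_{\mathrm{Fin}}G=\operatorname{gd}_{\mathrm{Fin}}G=p(G)$.

**Theorem B.** *Put $p=p(G)$. Then*
$$\operatorname{cd}_{\mathrm{VC}}G=\operatorname{gd}_{\mathrm{VC}}G=\begin{cases}p+1&\text{if at least two directions have }p(N_c)=p,\\ p-1&\text{if exactly one direction has $p(N_c)=p$ and none has }p(N_c)=p-1,\\ p&\text{otherwise.}\end{cases}$$
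*Directions are counted individually, not up to conjugacy.*

For all other elementary amenable groups the four dimensions are infinite (Section 7).

Theorem B is the main result. It replaces the bounds of [FN] and [DP2] by the exact value for every group, and extends the computation of [LW, Theorem 5.13] from virtually polycyclic groups to all elementary amenable groups. The main new case of Theorem A is that of groups with an infinite locally finite normal subgroup. Its proof takes place in ZFC.

The lower bounds rest on one observation: if a $d$-dimensional proper $H$-complex contains two disjoint models for $E_{\mathrm{Fin}}H$ and is itself such a model, then $\operatorname{cd}_{\mathrm{Fin}}H<d$. Both locally finite normal subgroups and pairs of directions produce disjoint subcomplexes of this kind.

## 2. Quoted results and notation

A family of subgroups of $G$ and its restriction to a subgroup are denoted by the same letter. Contractible spaces are non-empty. Maps used for gluing are taken to be cellular. We use the following results.

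**(F1)** [HL, W] Let $G$ be elementary amenable of finite Hirsch length, $T$ its largest locally finite normal subgroup, and $Q=G/T$. Then $Q$ has normal subgroups $U\le M$ such that $U$ is torsion-free nilpotent, $M/U$ is free abelian of finite rank, and $Q/M$ is finite. In particular $Q$ is countable. Also $\operatorname{hd}_{\mathbb Q}G=h(G)$ [St; KM, Theorem A].

**(F2)** [K1, K2, BB; see also KM, §2] An elementary amenable group is of type $\mathrm{FP}_\infty$ if and only if it is *constructible*. This means that it is obtained from the trivial group in finitely many steps, each passing to a finite-index overgroup or to an ascending HNN extension. Such groups are virtually torsion-free. A torsion-free soluble group with $\operatorname{cd}_{\mathbb Z}=h<\infty$ is of type $\mathrm{FP}_\infty$.

Type $\mathrm{FP}_\infty$ is a commensurability invariant. If $K\trianglelefteq\Gamma$ is of type $\mathrm{FP}_\infty$, then $\Gamma$ is of type $\mathrm{FP}_\infty$ if and only if $\Gamma/K$ is [Bi, §2].

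**(F3)** [L, Example 5.26] If $\Gamma$ is virtually polycyclic, then $\operatorname{gd}_{\mathrm{Fin}}\Gamma=h(\Gamma)$.

**(F4)** Both dimensions are monotone under taking subgroups, and $\operatorname{cd}_{\mathcal F}\le\operatorname{gd}_{\mathcal F}\le\max(3,\operatorname{cd}_{\mathcal F})$ [LM]. If $\mathcal F\subseteq\mathcal F'$, then
$$\operatorname{gd}_{\mathcal F}G\le\operatorname{gd}_{\mathcal F'}G+\sup_{H\in\mathcal F'}\operatorname{gd}_{\mathcal F}H$$
[LW, Proposition 5.1]. The same inequality holds for $\operatorname{cd}$ [FN, Proposition 4.1].

**(F5)** [LW, Theorem 2.3] Let $\mathcal F_c$ be the family of subgroups of $N_c$ that are finite, or are virtually cyclic and contain a representative of $c$. Let $I$ be a set of representatives for the $G$-orbits of directions. The double mapping cylinder of
$$E_{\mathrm{Fin}}G\longleftarrow\coprod_{c\in I}G\times_{N_c}E_{\mathrm{Fin}}N_c\longrightarrow\coprod_{c\in I}G\times_{N_c}E_{\mathcal F_c}N_c$$
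is a model for $E_{\mathrm{VC}}G$.

We also use three standard facts about a torsion-free nilpotent group of finite Hirsch length. Its upper central factors are torsion-free. Roots are unique. Every element has a positive power in any given subgroup of full Hirsch length.

Unless stated otherwise, $G$ is as in the theorems, $h=h(G)$, and $T,Q,U,M$ are as in (F1). A bar denotes the image in $Q$.

## 3. Group theory

**Lemma 3.1.** *Let $c$ be a direction of $G$.*

1. *If $T\le N_c$ and $h(\bar N_c\cap U)=h(U)$, then $U\le\bar N_c$.*
2. *If $T\le N_c$ and $h(N_c)=h$, then $N_c$ has finite index in $G$.*
3. *If $N_c=G$, there is a normal subgroup $A\ge T$ with $h(A)=1$ such that $\mathcal F_c$ consists exactly of the finitely generated subgroups with finite image in $G/A$. Moreover $\bar A$ is cyclic or contained in $U$.*

*Proof.* (1) Choose a representative $\langle x\rangle$ of $c$ with $\bar x\in M$.

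If $u\in T$, then $ux^au^{-1}=x^b$ for some non-zero $a,b$, and projecting to $Q$ gives $a=b$. So each element of $T$ has only finitely many $\langle x\rangle$-conjugates. Every finite subset of $T$ therefore lies in a finite subgroup normalised by $x$. Hence
$$T\langle x\rangle\ \text{ is locally virtually cyclic.}\tag{3.1}$$

If $u\in\bar N_c\cap U$, then $u\bar x^au^{-1}=\bar x^b$ for some non-zero $a,b$. The upper central series of $U$, followed by $M$, has torsion-free factors on which $U$ acts trivially. Projecting to the factor in which $\bar x$ has non-trivial image gives $a=b$.

Choose a finitely generated $U_0\le\bar N_c\cap U$ with $h(U_0)=h(U)$. After replacing $x$ by a power, $\bar x$ centralises $U_0$. By uniqueness of roots it then centralises $U$. If $g\in G$ and $\bar g\in U$, it follows that $gxg^{-1}\in Tx$. By (3.1) the group $\langle x,gxg^{-1}\rangle$ is virtually cyclic, so $g\in N_c$.

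(2) By additivity of Hirsch length, $h(\bar N_c\cap U)=h(U)$ and $h(\bar N_cU/U)=h(Q/U)$. Now use (1) and the fact that $Q/U$ is finitely generated and virtually abelian.

(3) Choose $x$ as in (1), so that $\bar x$ centralises $U$. If $\bar x\in U$, let $\bar A$ consist of the elements of the centre of $U$ that have a positive power in $\langle\bar x\rangle$. This subgroup is normal in $Q$, because $Q$ commensurates $\langle\bar x\rangle$.

Suppose that $\bar x\notin U$. Each $g\in Q$ acts with finite order on $M/U$, so $g\bar x^ag^{-1}=\bar x^b$ forces $b=\pm a$. Since $Q/U$ is finitely generated, we may replace $x$ by a power so that $\bar A=\langle\bar x\rangle$ is normal in $Q$.

In both cases let $A$ be the preimage of $\bar A$. Members of $\mathcal F_c$ are finitely generated and have finite image in $G/A$. Conversely, let $K$ have these two properties. Since $\bar A/\langle\bar x\rangle$ is a torsion abelian group, $K\cap T\langle x\rangle$ has finite index in $K$. By (3.1) this intersection and $x$ generate a virtually cyclic group. Thus $K\in\mathcal F_c$. ∎

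The next two lemmas give an elementary form of the structure theory of constructible groups in [BS] and [KMN].

Call an automorphism $\varphi$ of a group $K$ *compacting* if there is a finitely generated subgroup $B$, called a *witness*, with
$$\varphi(B)\le B\qquad\text{and}\qquad K=\bigcup_{i\ge0}\varphi^{-i}(B).$$
In that case $K\rtimes_\varphi\mathbb Z$ is an ascending HNN extension of $B$. An element normalising $K$ is *compacting on $K$* if conjugation by it is. Every automorphism of a finitely generated group is compacting, and the property passes to quotients.

**Lemma 3.2.**

1. *For $a\ge1$, $\varphi$ is compacting if and only if $\varphi^a$ is.*
2. *Let $K_0\trianglelefteq K$ with $\varphi(K_0)=K_0$. If $\varphi$ is compacting on $K_0$ and on $K/K_0$, then it is compacting on $K$.*
3. *If $K$ is nilpotent and $\varphi$ is compacting on $K_{\rm ab}$, then it is compacting on $K$ and on every subgroup $K_1$ with $\varphi(K_1)=K_1$.*
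4. *A product of commuting compacting automorphisms of an abelian group is compacting.*

*Proof.* (1) A witness for $\varphi$ is one for $\varphi^a$. If $B$ is a witness for $\varphi^a$, then $\langle B,\varphi B,\dots,\varphi^{a-1}B\rangle$ is one for $\varphi$.

(2) Let $B_0$ be a witness in $K_0$. Let $B_1\le K$ be finitely generated and map onto a witness in $K/K_0$. For large $j$, $\varphi$ maps the generators of $B_1$ into $B=\langle B_1,\varphi^{-j}B_0\rangle$, so $\varphi B\le B$. Every element of $K$ is carried into $B_1K_0$ by a power of $\varphi$, and into $B$ by a further power.

(3) The automorphism is compacting on the tensor powers of $K_{\rm ab}$, hence on the lower central factors, and hence on $K$ by (2). If $B$ is a witness in $K$, then $B\cap K_1$ is finitely generated and is a witness in $K_1$.

(4) Let $\varphi,\psi$ be commuting compacting automorphisms and let $B$ be a witness for $\varphi$. Then $B$ lies in some witness for $\psi$, so $\sum_{j\ge0}\psi^jB$ is finitely generated. This sum is a witness for $\varphi\psi$. ∎

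**Lemma 3.3.** *Let $G$ be of type $\mathrm{FP}_\infty$, so that $T$ is finite.*

1. *There is $t\in M$, compacting on $U$, such that $tU$ is central in $Q/U$. If $G$ is not virtually polycyclic, then $t\notin U$.*
2. *If $H\le Q$ and $HU$ has finite index in $Q$, then $H$ is of type $\mathrm{FP}_\infty$.*

*Proof.* We first prove the following claim by induction on the construction in (F2): if $\Gamma$ is constructible and $W\trianglelefteq\Gamma$ is nilpotent with $\Gamma/W$ abelian, then some element of $\Gamma$ is compacting on $W$.

Let $\Gamma_0$ be the preceding group in the construction, and let $t_0\in\Gamma_0$ be compacting on $W_0=W\cap\Gamma_0$. If $\Gamma_0$ has finite index, then $t_0$ is compacting on the intersection of $W$ with the normal core of $\Gamma_0$, by Lemma 3.2(3). It is then compacting on $W$ by Lemma 3.2(2).

Otherwise $\Gamma=\langle\Gamma_0,s\rangle$ is an ascending HNN extension with $s\Gamma_0s^{-1}\le\Gamma_0$. Put
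$$W_1=W\cap\bigcup_i s^{-i}\Gamma_0s^i=\bigcup_i s^{-i}W_0s^i .$$
Then $W/W_1$ is cyclic and $\Gamma/W_1$ is abelian. Thus $s$ and $t_0$ act on $V=(W_1)_{\rm ab}$ by commuting automorphisms.

Let $B\le V$ be the image of a witness for $t_0$ on $W_0$. Then $V=\bigcup_{i,j\ge0}s^{-i}t_0^{-j}B$, and $t_0^msB\le B$ for some $m\ge0$. The element $t_1=t_0^{m+1}s$ satisfies $t_1B\le B$, and for $k\ge i,j$,
$$t_1^k\,s^{-i}t_0^{-j}B=(t_0^ms)^{k-i}\,t_0^{mi+k-j}B\le B.$$
So $t_1$ is compacting on $V$, hence on $W_1$, and hence on $W$. This proves the claim.

(1) By the claim, some element of $M$ is compacting on $U$. Let $t$ be the product of its conjugates by a transversal for $M$ in $Q$. Then $tU$ is central in $Q/U$. The factors induce commuting automorphisms of $U_{\rm ab}$, so $t$ is compacting on $U$ by Lemma 3.2(3),(4).

If $t\in U$, then $t$ acts trivially on $U_{\rm ab}$. In that case $U_{\rm ab}$ is finitely generated, so $U$ is too, and $G$ is virtually polycyclic.

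(2) We may assume that $G$ is not virtually polycyclic. Choose $t'\in H\cap t^aU$ with $a\ge1$. It acts on $U_{\rm ab}$ as $t^a$, so it is compacting on $H\cap U$. Hence $(H\cap U)\langle t'\rangle$ is an ascending HNN extension of a finitely generated nilpotent group, and is of type $\mathrm{FP}_\infty$. It is normal in $H\cap M$ with finitely generated abelian quotient, and $H\cap M$ has finite index in $H$. ∎

## 4. Upper bounds

**Proposition 4.1.** *We have $\operatorname{gd}_{\mathrm{Fin}}G\le p(G)$. If $c$ is a direction with $N_c=G$, then $\operatorname{gd}_{\mathcal F_c}G\le p(G)-1$.*

### 4.1. Groups of type $\mathrm{FP}_\infty$

For the first assertion we may assume, by (F3), that $G$ is not virtually polycyclic. Take $t$ from Lemma 3.3 and put $P=U\langle t\rangle$. Then $P$ is normal in $Q$, and $Q/P$ is finitely generated and virtually abelian. Let $\mathcal F$ be any family whose members have finite image in $Q/U$. By (F3) and (F4),
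$$\operatorname{gd}_{\mathcal F}G\le h(Q/P)+\sup_R\operatorname{gd}_{\mathcal F}R,\tag{4.1}$$
where $R$ runs over the preimages in $G$ of the finite subgroups of $Q/P$.

For such an $R$, the group $\bar R/U$ is virtually cyclic with infinite centre, so it maps onto $\mathbb Z$ with finite kernel. Thus $R=L\rtimes\langle s\rangle$, where $L$ contains the preimage of $U$ with finite index. After inverting $s$ if necessary, $\bar s^a\in t^bU$ with $a,b>0$. By Lemma 3.2, $s$ is compacting on $L$.

So $R$ is an ascending HNN extension of a finitely generated subgroup $B\le L$. This subgroup is virtually polycyclic, and $h(B)=h(L)=h(P)-1$. If the members of $\mathcal F$ are finitely generated, then those contained in $R$ lie in conjugates of $B$. The Bass–Serre tree is a model for the family of subgroups of conjugates of $B$, so (F4) gives
$$\operatorname{gd}_{\mathcal F}R\le1+\operatorname{gd}_{\mathcal F}B.\tag{4.2}$$
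Taking $\mathcal F=\mathrm{Fin}$ in (4.1) and (4.2) gives $\operatorname{gd}_{\mathrm{Fin}}G\le h$.

For the second assertion take $A$ from Lemma 3.1(3). Suppose first that $A$ is finitely generated. Then $A$ is virtually cyclic and $E_{\mathrm{Fin}}(G/A)$ is a model for $E_{\mathcal F_c}G$. Since $G/A$ is of type $\mathrm{FP}_\infty$, the first assertion gives the bound $h-1$. This covers all virtually polycyclic groups.

If $A$ is not finitely generated, then $\bar A\le U$, so (4.1) and (4.2) apply to $\mathcal F=\mathcal F_c$. Since $A\le L$, we may replace $B$ by a conjugate containing a representative of $c$. The virtually polycyclic case gives $\operatorname{gd}_{\mathcal F_c}B\le h(B)-1$. Hence $\operatorname{gd}_{\mathcal F_c}G\le h-1$.

### 4.2. The remaining groups

For groups not of type $\mathrm{FP}_\infty$, Proposition 4.1 follows from the next statement, applied with $A=1$ and with the subgroup $A$ of Lemma 3.1(3).

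**Proposition 4.2.** *Let $G$ be a group with $|G|\le\aleph_n$, and let $A\trianglelefteq G$ with $G/A$ elementary amenable of Hirsch length at most $r$. Suppose that the finitely generated subgroups with finite image in $G/A$ form a family $\mathcal F$. Then $\operatorname{gd}_{\mathcal F}G\le r+n+1$.*

We argue geometrically, so that no dimension is lost in small cases. For the rest of this section $G$ is any group and $\mathcal F$ is a family of finitely generated subgroups. An *$\mathcal F$-complex* is a $G$-CW complex with stabilisers in $\mathcal F$.

Let $w_{\mathcal F}(G)$ be the least $d$ such that every cocompact $\mathcal F$-complex admits a $G$-map to an $\mathcal F$-complex of dimension at most $d$. The target can always be taken cocompact. Clearly $w_{\mathcal F}\le\operatorname{gd}_{\mathcal F}$.

**Lemma 4.3.** *Let $Y$ be a $G$-CW complex of dimension at most $k$, with $w_{\mathcal F}(G_y)\le d$ for all $y\in Y$. Every cocompact $\mathcal F$-complex $Z$ with a $G$-map to $Y$ admits a $G$-map to an $\mathcal F$-complex of dimension at most $k+d$.*

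*Proof.* If $k=0$, then $Z$ is a finite disjoint union of complexes $G\times_{G_y}Z_y$. Apply the definition of $w_{\mathcal F}$ to each fibre $Z_y$. The resulting map is a map over $Y$.

Let $k>0$, let $E=E_{\mathcal F}G$, and let $\Sigma$ be the $G$-set of $k$-cells of $Y$. The complex $Z$ maps to a cocompact subcomplex of $Y\times E$. We may therefore assume that
$$Z=K\cup_{\Phi\times\partial D^k}(\Phi\times D^k),$$
where $K\subseteq Y^{(k-1)}\times E$ and $\Phi\subseteq\Sigma\times E$ are cocompact subcomplexes.

By the case $k=0$ there is a map $\Phi\to L$ over $\Sigma$, with $L$ a cocompact $\mathcal F$-complex of dimension at most $d$. Let $\hat L\supseteq\Phi$ be its mapping cylinder. Since $\hat L$ maps to $\Sigma$, the cocompact $\mathcal F$-complex
$$K'=K\cup_{\Phi\times\partial D^k}(\hat L\times\partial D^k)$$
maps to $Y^{(k-1)}$. By induction $K'$ maps to an $\mathcal F$-complex $L'$ of dimension at most $k-1+d$.

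Thus $Z$ maps to $L'\cup_{\hat L\times\partial D^k}(\hat L\times D^k)$. As $L$ is an equivariant deformation retract of $\hat L$, this complex retracts equivariantly onto $L'\cup_{L\times\partial D^k}(L\times D^k)$, which has dimension at most $k+d$. ∎

There are two consequences. First, take $Y=\pi_0(Z)$. The stabiliser of a component acts cocompactly on a connected complex with finitely generated stabilisers, so it is finitely generated. Hence
$$w_{\mathcal F}(G)\le\sup\{w_{\mathcal F}(H):H\le G\text{ finitely generated}\}.\tag{4.3}$$
Second, let $\pi:G\to\Gamma$ be an epimorphism under which the members of $\mathcal F$ have finite image. Then $Z/\ker\pi$ is a cocompact proper $\Gamma$-complex, so
$$w_{\mathcal F}(G)\le w_{\mathrm{Fin}}(\Gamma)+\sup\{w_{\mathcal F}(\pi^{-1}K):K\le\Gamma\text{ finite}\}.\tag{4.4}$$

By (F3) and (4.3), $w_{\mathrm{Fin}}$ is at most the Hirsch length for every locally virtually polycyclic group. In the notation of (F1), apply (4.4) first to $Q\to Q/U$ and then to $G\to Q$. This shows that $w_{\mathrm{Fin}}$ is at most the Hirsch length for every elementary amenable group.

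*Proof of Proposition 4.2.* By (4.3), the preimage of a finite subgroup of $G/A$ has $w_{\mathcal F}=0$. So $w_{\mathcal F}(G)\le r$ by (4.4).

Suppose $n=0$. Then $\mathcal F$ is countable, so the standard simplicial model $E$ for $E_{\mathcal F}G$ has countably many cells. Every $\mathcal F$-complex maps to $E$, uniquely up to $G$-homotopy. We can therefore choose inductively an exhaustion $Z_1\subseteq Z_2\subseteq\cdots$ of $E$ by cocompact subcomplexes, together with $G$-maps
$$Z_i\xrightarrow{f_i}L_i\xrightarrow{g_i}Z_{i+1}.$$
Here $L_i$ is a cocompact $\mathcal F$-complex of dimension at most $r$, and $Z_{i+1}$ is chosen large enough that $g_if_i$ is $G$-homotopic in $Z_{i+1}$ to the inclusion. The mapping telescope of the maps $f_{i+1}g_i:L_i\to L_{i+1}$ is $G$-homotopy equivalent to the telescope of the $Z_i$, and hence to $E$. Its dimension is at most $r+1$.

For $n>0$ we use the transfinite construction of [DKLT]. Write $G$ as the union of a continuous chain $(G_\alpha)_{\alpha<\omega_n}$ of subgroups of cardinality at most $\aleph_{n-1}$, and put $G_{\omega_n}=G$. By induction, for $\alpha<\omega_n$ there is a model $Y_\alpha$ for $E_{\mathcal F}G_\alpha$ of dimension at most $r+n$.

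We construct models $X_\alpha$ of dimension at most $r+n+1$ such that $G_\beta\times_{G_\alpha}X_\alpha$ is a subcomplex of $X_\beta$ for $\alpha<\beta$. Put $X_0=Y_0$. Let $X_{\alpha+1}$ be the double mapping cylinder of
$$G_{\alpha+1}\times_{G_\alpha}X_\alpha\longleftarrow G_{\alpha+1}\times_{G_\alpha}Y_\alpha\longrightarrow Y_{\alpha+1}.$$
The left map is an equivariant homotopy equivalence, so $X_{\alpha+1}\simeq Y_{\alpha+1}$.

At a limit ordinal $\lambda\le\omega_n$ take the union. Stabilisers of points do not change along the chain. Each member of $\mathcal F$ in $G_\lambda$ lies in an earlier $G_\alpha$, so its fixed set is an increasing union of contractible complexes. Thus $X_\lambda$ is a model, and $X_{\omega_n}$ is the one required. ∎

## 5. Proof of Theorem A

A *coefficient system* $\mathcal M$ for a group $H$ is a contravariant functor from the orbit category of $H$ to abelian groups. We write $H^*_H(-;\mathcal M)$ for Bredon cohomology. Then $\operatorname{cd}_{\mathcal F}H$ is the supremum of those $i$ for which $H^i_H(E_{\mathcal F}H;\mathcal M)\ne0$ for some $\mathcal M$.

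Call an $H$-CW complex $Y$ *Fin-contractible* if $Y^K$ is contractible for every finite $K\le H$.

**Lemma 5.1.** *Let $X$ be a Fin-contractible $G$-CW complex, and write $T_y=T\cap G_y$.*

1. *If $T$ is infinite, then $X_{\ge k}=\{y:|T_y|\ge k\}$ is a contractible $G$-subcomplex for every $k$.*
2. *If $H\le G$ and $T\not\le H$, then $X(H)=\{y:T_y\not\le H\}$ is a Fin-contractible $H$-subcomplex.*

*Proof.* Suppose that all finite intersections of members of a non-empty collection of subcomplexes are contractible. Then the union is contractible, by induction for finite collections and by compactness in general.

For (1), apply this to the complexes $X^F$, where $F\le T$ is finite and $|F|\ge k$. For (2), let $K\le H$ be finite. Then
$$X(H)^K=\bigcup_{u\in T\setminus H}X^{\langle K,u\rangle}.$$
In both cases the finite intersections are fixed sets of finite groups, because $T$ and $TK$ are locally finite. ∎

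By Proposition 4.1 it remains to show that $\operatorname{cd}_{\mathrm{Fin}}G\ge p(G)$. We prove this for groups of cardinality at most $\aleph_n$, by induction on $n$.

For each $n$ it suffices to prove $\operatorname{gd}_{\mathrm{Fin}}G\ge p(G)$ for all such groups. Indeed, applying this to $G\times\mathbb Z^3$ and using (F4) gives
$$p(G)+3=p(G\times\mathbb Z^3)\le\max\{3,\operatorname{cd}_{\mathrm{Fin}}(G\times\mathbb Z^3)\}\le\operatorname{cd}_{\mathrm{Fin}}G+3.$$

So let $X$ be a model for $E_{\mathrm{Fin}}G$ of finite dimension $d$. The rational chain complex of any contractible proper $G$-complex is a projective $\mathbb QG$-resolution of $\mathbb Q$. Hence $d\ge\operatorname{hd}_{\mathbb Q}G=h$. We may therefore assume that $G$ is not of type $\mathrm{FP}_\infty$.

**Case 1: $T$ is finite.** Then $G$ is countable and $M$ is not of type $\mathrm{FP}_\infty$. The group $M$ acts freely on the contractible complex $X^T$. By (F2), $d\ge\operatorname{cd}_{\mathbb Z}M\ge h+1$.

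**Case 2: $T$ is countably infinite.** Suppose that $d=h$. Choose a $\mathbb QG$-module $V$ with $H_h(G;V)\ne0$, and a non-zero cycle $z\in V\otimes_{\mathbb QG}C_h(X;\mathbb Q)$.

By Lemma 5.1(1), $z$ is homologous to a cycle supported in $X_{\ge k}$. There are no $(h+1)$-cells, so $z$ itself is supported in $X_{\ge k}$. This holds for every $k$. But $\bigcap_kX_{\ge k}$ is empty, because the stabilisers are finite. This contradiction shows that $d\ge h+1$.

**Case 3: $|T|=|G|=\aleph_n$ with $n\ge1$.** Put $\kappa=\aleph_{n-1}$. We construct a subgroup $H$ and an $H$-subcomplex $Y\subseteq X$ such that:

- $HT=G$ and $|H|=|H\cap T|=\kappa$;
- $Y$ is Fin-contractible as an $H$-complex;
- $G_y\le H$ for every $y\in Y$.

Since $Q$ is countable, there is a subgroup $H_0$ with the first property. Put $Y_0=\varnothing$. Suppose that $H_i$ and $Y_i$ are given, with $|H_i|=\kappa$ and with at most $\kappa$ cells in $Y_i$.

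In a contractible CW complex, a subcomplex with at most $\kappa$ cells lies in a contractible subcomplex with at most $\kappa$ cells: adjoin null-homotopies for all homotopy classes of spheres, and repeat countably often. So for each finite $K\le H_i$ we can choose such a contractible subcomplex of $X^K$ containing $Y_i^K$. Let $Y_{i+1}$ be the union of the $H_i$-translates of these subcomplexes. Let $H_{i+1}$ be generated by $H_i$ and the $G$-stabilisers of the cells of $Y_{i+1}$. Then $H=\bigcup H_i$ and $Y=\bigcup Y_i$ have the three properties.

We have $T\not\le H$ by cardinality, and $Y\cap X(H)=\varnothing$ by the third property. By Lemma 5.1(2), each of $X$, $Y$ and $X(H)$ is a model for $E_{\mathrm{Fin}}H$. For $i\ge d$ and any $\mathcal M$, the map
$$H^i_H(X;\mathcal M)\longrightarrow H^i_H(Y;\mathcal M)\oplus H^i_H(X(H);\mathcal M)$$
is surjective, since the next relative cohomology group vanishes for dimension reasons. Both components of this map are isomorphisms, so all three groups are zero. Thus $\operatorname{cd}_{\mathrm{Fin}}H\le d-1$.

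The group $H$ has Hirsch length $h$ and cardinality $\aleph_{n-1}$. It is not virtually torsion-free, so it is not of type $\mathrm{FP}_\infty$. By induction $\operatorname{cd}_{\mathrm{Fin}}H\ge h+n$. Hence $d\ge h+n+1$. ∎

## 6. Proof of Theorem B

Write $p=p(G)$ and $d=\operatorname{cd}_{\mathrm{VC}}G$. By Theorem A, $p(\cdot)$ is monotone under taking subgroups.

### 6.1. Upper bounds

Proposition 4.1, applied to $G$ and to each $N_c$, together with (F5) gives
$$\operatorname{gd}_{\mathrm{VC}}G\le\max\Big\{p,\ \sup_c\,(p(N_c)+1)\Big\}\le p+1.\tag{6.1}$$
Empty suprema are omitted here and below.

Suppose that $N_{c_0}=G$ for some direction $c_0$. In (F5) we may take the left map to be the identity on the summand indexed by $c_0$. Up to $G$-homotopy equivalence we may then omit the summands indexed by $c_0$ and replace $E_{\mathrm{Fin}}G$ by $E_{\mathcal F_{c_0}}G$. Hence
$$\operatorname{gd}_{\mathrm{VC}}G\le\max\Big\{p-1,\ \sup_{c\ne c_0}(p(N_c)+1)\Big\}.\tag{6.2}$$

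### 6.2. Lower bounds

Let $X$ be any model for $E_{\mathrm{VC}}G$ and let $E=E_{\mathrm{Fin}}G$. For a direction $c$, let $X_c$ be the subcomplex of points whose stabiliser contains a representative of $c$. Stabilisers of points of $X_c$ lie in $N_c$. The subcomplex $X_\infty$ of points with infinite stabiliser is the disjoint union of the $X_c$.

Each $X_c$ is a Fin-contractible $N_c$-complex. To see this, let $K\le N_c$ be finite. Intersecting the $K$-conjugates of a representative of $c$ gives a representative $\langle x\rangle$ normalised by $K$. Then
$$X_c^K=\bigcup_m X^{K\langle x^{m!}\rangle}$$
is an increasing union of contractible complexes.

Given a subgroup $H\le G$ and a coefficient system $\mathcal M$ for $H$, put
$$\mathcal H^i(Y,Y')=H^i_H(Y\times E,\,Y'\times E;\,\mathcal M)$$
for $H$-CW pairs $(Y,Y')$. If $Y$ is Fin-contractible, then $Y\times E$ is a model for $E_{\mathrm{Fin}}H$. In that case $\mathcal H^i(\mathrm{pt})\to\mathcal H^i(Y)$ is an isomorphism.

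**Lemma 6.1.** *Let $\mathcal U$ be a set of subgroups of $G$ that contains all infinite subgroups and is closed under passing to overgroups and under conjugation by $H$. Put $X_{\mathcal U}=\{y\in X:G_y\in\mathcal U\}$. Then $\mathcal H^i(X,X_{\mathcal U})=0$ for $i>d$.*

*Proof.* The cells outside $X_{\mathcal U}$ have finite stabilisers. For finite $K\le H$, the projection $H/K\times E\to H/K$ is an $H$-homotopy equivalence. Comparing the skeletal filtrations therefore gives
$$\mathcal H^*(X,X_{\mathcal U})\cong H^*_H(X,X_{\mathcal U};\mathcal M).$$

For a $G$-set $S$, define the $H$-subset $S_{\mathcal U}$ in the same way, and put $\mathcal M'(S)=H^0_H(S,S_{\mathcal U};\mathcal M)$. Equivariant maps can only enlarge stabilisers, so $\mathcal M'$ is a contravariant functor on $G$-sets. It sends disjoint unions to products, and so it is given by a coefficient system for $G$.

The cellular cochain complexes $C^*_H(X,X_{\mathcal U};\mathcal M)$ and $C^*_G(X;\mathcal M')$ coincide. In degree $i$ both are $\mathcal M'$ of the $G$-set of $i$-cells, and both differentials are induced by the equivariant cellular boundary of $X$. Finally, $H^i_G(X;\mathcal M')=0$ for $i>d$ by the definition of $d$. ∎

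**Proposition 6.2.**

1. *$d\ge p-1$.*
2. *If $p(N_c)<p$ for every direction $c$, then $d\ge p$.*
3. *If $c\ne c'$, then $d\ge p(N_c\cap N_{c'})+1$.*
4. *If $T\not\le N_c$, then $d\ge p(N_c)+1$.*

*Proof.* (1) Virtually cyclic groups have $\operatorname{cd}_{\mathrm{Fin}}\le1$. Apply (F4) and Theorem A.

(2) Take $H=G$. By Theorem A we can choose $\mathcal M$ with $\mathcal H^p(X)\ne0$. Since $X_\infty=\coprod_{c\in I}G\times_{N_c}X_c$, Theorem A also gives
$$\mathcal H^p(X_\infty)\cong\prod_{c\in I}H^p_{N_c}(E_{\mathrm{Fin}}N_c;\mathcal M|_{N_c})=0.$$
So $\mathcal H^p(X,X_\infty)\ne0$, and Lemma 6.1 gives $d\ge p$.

(3) and (4). In case (3), let $H=N_c\cap N_{c'}$, let $\mathcal U$ be the set of infinite subgroups, and let $Y=X_{c'}$. In case (4), let $H=N_c$, let $\mathcal U$ consist of the infinite subgroups together with the subgroups $K$ such that $K\cap T\not\le H$, and let $Y=X(H)$. In this case $Y$ is disjoint from $X_c$, because stabilisers of points of $X_c$ lie in $H$.

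In both cases $X_{\mathcal U}$ is a disjoint union of $H$-subcomplexes $X_c\sqcup Z$ with $Y\subseteq Z$. The $H$-complexes $X$, $X_c$ and $Y$ are Fin-contractible; in case (4) this uses Lemma 5.1(2).

Let $i\ge d$, let $\mathcal M$ be arbitrary, and let $\alpha\in\mathcal H^i(X_c)$. By Lemma 6.1 the map
$$\mathcal H^i(X)\longrightarrow\mathcal H^i(X_c)\oplus\mathcal H^i(Z)$$
is surjective. Choose $\beta$ mapping to $(\alpha,0)$. Then $\beta$ restricts to zero on $Y$. Since $\mathcal H^i(X)\to\mathcal H^i(Y)$ is an isomorphism, $\beta=0$, and so $\alpha=0$.

Thus $H^i_H(E_{\mathrm{Fin}}H;\mathcal M)=0$ for all $i\ge d$ and all $\mathcal M$. By Theorem A, $p(H)<d$. ∎

### 6.3. Conclusion

Call a direction $c$ *top* if $p(N_c)=p$. The set of top directions is $G$-invariant. In each case we match a lower bound for $d$ with an upper bound for $\operatorname{gd}_{\mathrm{VC}}G$.

**There is no top direction.** By (6.1) and Proposition 6.2(2), both dimensions equal $p$.

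**There is exactly one top direction $c_0$.** Then $N_{c_0}=G$. If no direction has $p(N_c)=p-1$, both dimensions equal $p-1$, by (6.2) and Proposition 6.2(1). If some $c$ has $p(N_c)=p-1$, both dimensions equal $p$, by (6.2) and Proposition 6.2(3) applied to $c$ and $c_0$.

**There are at least two top directions.** By (6.1) it suffices to prove $d\ge p+1$. By Proposition 6.2(4) we may assume that $T\le N_c$ for every top direction $c$.

Suppose first that $h(N_c)=h$ for every top $c$. Take two top directions $c\ne c'$. By Lemma 3.1(2), $N_c\cap N_{c'}$ has finite index in $G$. So $p(N_c\cap N_{c'})=p$, and Proposition 6.2(3) gives $d\ge p+1$.

Suppose now that $h(N_c)<h$ for some top $c$. By the definition of $p(\cdot)$, this is possible only if $G$ is of type $\mathrm{FP}_\infty$, $N_c$ is not, and $h(N_c)=h-1$. Then $T$ is finite, so $\bar N_c$ is not of type $\mathrm{FP}_\infty$. By Lemma 3.3(2), $\bar N_cU$ has infinite index in $Q$, so $h(\bar N_cU/U)\le h(Q/U)-1$. Since $h(\bar N_c)=h-1$, it follows that $h(\bar N_c\cap U)=h(U)$. Lemma 3.1(1) now gives $U\le\bar N_c$.

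As $M/U$ is abelian, $\bar N_c\cap M$ is normal in $M$. Let $H$ be its preimage in $G$. Then $H$ has finite index in $N_c$, so $p(H)=p$. Since $h(N_c)<h(M)$, there is $g\in G\setminus N_c$ with $\bar g\in M$. We have $gc\ne c$ and
$$H=gHg^{-1}\le N_c\cap N_{gc}.$$
Proposition 6.2(3) gives $d\ge p+1$. ∎

## 7. Consequences and examples

**The excluded groups.** Let $G$ be elementary amenable. If $h(G)=\infty$, then $\operatorname{hd}_{\mathbb Q}G=\infty$ [KM, §1], so $\operatorname{cd}_{\mathrm{Fin}}G=\infty$. If $h(G)<\infty$ and $|G|\ge\aleph_\omega$, then $G$ has subgroups of every cardinality $\aleph_n$, so $\operatorname{cd}_{\mathrm{Fin}}G=\infty$ by Theorem A. In both cases all four dimensions are infinite, by (F4).

Together with the two theorems this gives the following. The last inequality answers a question of Lück for elementary amenable groups, extending the countable case in [DP2].

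**Corollary 7.1.** *Every elementary amenable group satisfies $\operatorname{cd}_{\mathrm{Fin}}=\operatorname{gd}_{\mathrm{Fin}}$, $\operatorname{cd}_{\mathrm{VC}}=\operatorname{gd}_{\mathrm{VC}}$, and $\operatorname{gd}_{\mathrm{VC}}\le\operatorname{gd}_{\mathrm{Fin}}+1$.*

For the groups considered by Fluch and Nucinkis, the Degrijse–Petrosyan bound is attained in only one situation.

**Corollary 7.2.** *Let $G$ be elementary amenable of finite Hirsch length $h$, with a bound on the orders of its finite subgroups. Suppose that $G$ is not of type $\mathrm{FP}_\infty$ and that some finite-index subgroup of $G$ fixes two distinct directions. Then $\operatorname{gd}_{\mathrm{VC}}G=h+2$. If either of these two conditions fails, then $h-1\le\operatorname{gd}_{\mathrm{VC}}G\le h+1$.*

*Proof.* Here $T$ is finite, so $G$ is countable. Every element has a power centralising $T$, so $T\le N_c$ for all $c$. If $G$ is of type $\mathrm{FP}_\infty$, then $p=h$. Otherwise $p=h+1$, and by Lemma 3.1(2) a direction is top exactly when its stabiliser has finite index. Apply Theorem B. ∎

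**Example 7.3.** Let $K$ be any locally finite group of cardinality $\aleph_n$. The three cases of Theorem B give
$$\operatorname{gd}_{\mathrm{VC}}(K\times\mathbb Z)=n+1,$$
$$\operatorname{gd}_{\mathrm{VC}}(K\wr\mathbb Z^h)=h+n+1\quad(h\ge1),$$
$$\operatorname{gd}_{\mathrm{VC}}(K\times\mathbb Z^h)=h+n+2\quad(h\ge2).$$
The first group has one direction, and the third has infinitely many invariant directions. In the restricted wreath product, no non-trivial element of the base group commutes with an element of infinite order. So each $N_c$ embeds in $\mathbb Z^h$, and no direction is top.

**Example 7.4.** Let $A=\mathbb Z[i][(2+i)^{-1}]$ and $G=A\rtimes\mathbb Z$, where the generator acts by multiplication by $2+i$. This is an ascending HNN extension of $\mathbb Z^2$, so $p=h=3$. No non-trivial power of $2+i$ is rational, so every direction contained in $A$ has $N_c=A$. The other directions have cyclic stabilisers.

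Since $A$ has rank two and is not finitely generated, $p(A)=3$. Hence $\operatorname{gd}_{\mathrm{VC}}G=4=h+1$, although every $N_c$ has infinite index. For a virtually polycyclic group that last condition forces the value $h$. So the criterion of [LW] in terms of indices does not extend even to torsion-free soluble groups of type $\mathrm{FP}_\infty$.

## References

[BB] G. Baumslag and R. Bieri, *Constructable solvable groups*, Math. Z. 151 (1976).

[Bi] R. Bieri, *Homological dimension of discrete groups*, 2nd ed., Queen Mary College Mathematics Notes, 1981.

[BS] R. Bieri and R. Strebel, *A geometric invariant for nilpotent-by-abelian-by-finite groups*, J. Pure Appl. Algebra 25 (1982).

[DKLT] W. Dicks, P. H. Kropholler, I. J. Leary and S. Thomas, *Classifying spaces for proper actions of locally finite groups*, J. Group Theory 5 (2002); arXiv:math/0111283.

[DP1] D. Degrijse and N. Petrosyan, *Commensurators and classifying spaces with virtually cyclic stabilizers*, Groups Geom. Dyn. 7 (2013), 543–555.

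[DP2] D. Degrijse and N. Petrosyan, *Geometric dimension of groups for the family of virtually cyclic subgroups*, J. Topol. 7 (2014); arXiv:1204.3482.

[Fl] M. Fluch, *Classifying spaces with virtually cyclic stabilisers for certain infinite cyclic extensions*, J. Pure Appl. Algebra 215 (2011); arXiv:1005.1281.

[FlN] R. J. Flores and B. E. A. Nucinkis, *On Bredon homology of elementary amenable groups*, Proc. Amer. Math. Soc. 135 (2007).

[FN] M. G. Fluch and B. E. A. Nucinkis, *On the classifying space for the family of virtually cyclic subgroups for elementary amenable groups*, Proc. Amer. Math. Soc. 141 (2013); arXiv:1104.0588.

[HL] J. A. Hillman and P. A. Linnell, *Elementary amenable groups of finite Hirsch length are locally-finite by virtually-solvable*, J. Austral. Math. Soc. Ser. A 52 (1992).

[K1] P. H. Kropholler, *Cohomological dimension of soluble groups of finite rank*, J. Pure Appl. Algebra 43 (1986).

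[K2] P. H. Kropholler, *On groups of type $(FP)_\infty$*, J. Pure Appl. Algebra 90 (1993).

[KM] P. H. Kropholler and C. Martínez-Pérez, *Homological dimension of elementary amenable groups*, J. Reine Angew. Math. 766 (2020); arXiv:1805.10052.

[KMN] P. H. Kropholler, C. Martínez-Pérez and B. E. A. Nucinkis, *Cohomological finiteness conditions for elementary amenable groups*, J. Reine Angew. Math. 637 (2009).

[L] W. Lück, *Survey on classifying spaces for families of subgroups*, Progr. Math. 248, Birkhäuser, 2005.

[LM] W. Lück and D. Meintrup, *On the universal space for group actions with compact isotropy*, Contemp. Math. 258 (2000).

[LW] W. Lück and M. Weiermann, *On the classifying space of the family of virtually cyclic subgroups*, Pure Appl. Math. Q. 8 (2012); arXiv:math/0702646.

[MN] C. Martínez-Pérez and B. E. A. Nucinkis, *Virtually soluble groups of type $FP_\infty$*, Comment. Math. Helv. 85 (2010).

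[St] U. Stammbach, *On the weak homological dimension of the group algebra of solvable groups*, J. London Math. Soc. (2) 2 (1970).

[W] B. A. F. Wehrfritz, *On elementary amenable groups of finite Hirsch number*, J. Austral. Math. Soc. Ser. A 58 (1995).
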